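\documentclass[11pt,centertags]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\rk}{rk}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\hfr}{\mathfrak h}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\mfr}{\mathfrak m}
\newcommand{\nfr}{\mathfrak n}
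\newcommand{\rfr}{\mathfrak r}
\newcommand{\sfr}{\mathfrak s}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\QA}{\mathcal Q_{\rm Ad}}
\newcommand{\Qq}{\mathcal Q_{\rm qm}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Universality of Lie quasi-states]{Universality of Lie quasi-states on finite-dimensional Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lie algebra is called quasi-state rigid if all of its continuous Ad-invariant Lie quasi-states come from homogeneous quasimorphisms. Bj\"orklund and Hartnick asked for a classification of the rigid finite-dimensional Lie algebras. We show that no Borel or algorithmic classification exists. There is a single pencil of two-step nilpotent Lie algebras, defined over the integers, along which every separable Banach space occurs as the space of continuous Ad-invariant Lie quasi-states modulo quasimorphisms. The rigid members of this pencil form a complete coanalytic set, and rigidity is undecidable at integer parameters. On the other hand, every failure of rigidity is of nilpotent origin: a Lie algebra is rigid as soon as one of its Cartan subalgebras, or its solvable radical, is rigid.
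\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}
A \textbf{Lie quasi-state} on a real Lie algebra $\gfr$ is a function $\zeta:\gfr\to\R$ whose restriction to every abelian subalgebra is linear. The basic question about such functions is how far this partial linearity determines them. The model answer is Gleason's theorem \cite{Gl}, by which a locally bounded Lie quasi-state on $\mathfrak u(n)$, $n\geq 3$, is linear. On Poisson algebras there are non-linear examples, and these are a standard tool of symplectic topology \cite{E}.

The finite-dimensional theory was begun by Entov and Polterovich \cite{EP}. They proved that the continuous Lie quasi-states on $\mathfrak{sp}(2n,\R)$, $n\geq3$, are spanned by the linear functionals and the asymptotic Maslov index. In \cite[Sec.~1.4]{EP} they posed the problem of describing the continuous Lie quasi-states modulo linear functionals on a general Lie algebra. They also asked how the Ad-invariant ones compare with those which, like the Maslov index, come from quasimorphisms. Bj\"orklund and Hartnick \cite{BH} turned the second question into a classification problem, which is the subject of this article.

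\subsection{Lie quasi-state rigidity}
All Lie algebras below are real and finite-dimensional. Let $\cQ(\gfr)$ be the space of continuous Lie quasi-states on $\gfr$, and let $\QA(\gfr)$ be the subspace of Ad-invariant ones. If $G$ is the $1$-connected Lie group of $\gfr$ and $f:G\to\R$ is a continuous homogeneous quasimorphism, then $f\circ\exp\in\QA(\gfr)$. The functions so obtained form a finite-dimensional space $\Qq(\gfr)$, which equals $\Hom(\gfr,\R)$ if $\gfr$ is solvable (see \cite{BM} and \cite[Sec.~1]{BH}). We put
\[
\cN(\gfr):=\QA(\gfr)/\Qq(\gfr).
\]
The supremum norm over a unit sphere of $\gfr$ makes $\cQ(\gfr)$, and hence $\cN(\gfr)$, a separable Banach space. Its isomorphism class does not depend on the chosen sphere. The Lie algebra $\gfr$ is \textbf{rigid} if $\cN(\gfr)=0$, and the \textbf{rigidity problem} of \cite{BH} is to classify the rigid Lie algebras.

It is proved in \cite{BH} that reductive Lie algebras and the algebras $\C^n\rtimes\mathfrak u(n)$ are rigid. It is also shown there that a Lie algebra of dimension $\leq3$, or with an abelian ideal of codimension one, is rigid exactly if it does not surject onto the three-dimensional Heisenberg algebra $\hfr_3$. Besides the rigidity problem itself, the following questions are left open (we use the numbering of the arXiv version).
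\begin{enumerate}[(A)]
\item Is a solvable Lie algebra without quotient $\hfr_3$ rigid? \cite[Question 1.3]{BH}
\item Is a semidirect product of a rigid solvable ideal and a semisimple subalgebra rigid? \cite[Question 1.5]{BH}
\item Can $\QA(\gfr)/\Hom(\gfr,\R)$ have countably infinite dimension? Can it have finite non-zero dimension if $\gfr$ is solvable? \cite[Remark 3.8]{BH}
\end{enumerate}
We are not aware of later published progress on these problems.

\subsection{Statements of main results}
By an \textbf{integral pencil} we mean a family $(\gfr_\tau)_{\tau\in\R}$ of Lie algebra structures on some $\R^N$ whose structure constants are of the form $a+\tau b$ with fixed integers $a,b$. Our first theorem determines all possible values of the invariant $\cN$. They already occur along one pencil.

\begin{theorem}\label{Main1}
There exist $N\in\N$ and an integral pencil $(\gfr_\tau)$ of two-step nilpotent Lie algebras of dimension $N$ with the following property. For every separable real Banach space $E$ there is $\tau\in[0,1]$ with
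\[
\cN(\gfr_\tau)\;\cong\;\cQ(\gfr_\tau)/\gfr_\tau^*\;\cong\;E .
\]
\end{theorem}

Thus the space of non-linear quasi-states of Entov and Polterovich can be $\R^{17}$, a Hilbert space, or a Banach space without the approximation property. Question (C) is settled as well: every finite dimension occurs for nilpotent algebras, while a countably infinite one is excluded for all Lie algebras by Baire's theorem.

Our second theorem gives the exact complexity of the rigidity problem. Recall that a coanalytic subset of a Polish space is \textbf{complete} if every coanalytic subset of a zero-dimensional Polish space is its preimage under a continuous map. Such a set is not Borel \cite{Ke}. The corresponding notion for sets of integers is $\Pi^1_1$-completeness. A $\Pi^1_1$-complete set is not decidable, and in fact not arithmetical \cite[Ch.~16]{Ro}.

\begin{theorem}\label{Main2}
The pencil in Theorem \ref{Main1} can be chosen such that the following hold:
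\begin{enumerate}[(i)]
\item The set $\{\tau\in[0,1]\mid\gfr_\tau\text{ is rigid}\}$ is complete coanalytic.
\item The set $\{n\in\N\mid\gfr_n\text{ is rigid}\}$ is $\Pi^1_1$-complete.
\end{enumerate}
In particular, no algorithm decides whether a two-step nilpotent Lie algebra of dimension $N$ with integer structure constants is rigid, or whether all continuous Lie quasi-states on it are linear.
\end{theorem}

\begin{corollary}\label{CorVariety}
For every $n\geq N$, the rigid Lie algebras form a complete coanalytic subset of the variety $\mathscr L_n$ of Lie brackets on $\R^n$. There is no countable family of Lie algebras such that a two-step nilpotent Lie algebra of dimension $N$ is rigid exactly if it surjects onto no member of the family.
\end{corollary}

So the answer to (A) is negative, and it remains negative after adding countably many further obstructions. (A six-dimensional counterexample to (A) itself is given in Example \ref{ComplexHeis}.) More generally, rigidity is not expressible by any countable Boolean combination of algebraic or continuous conditions on the structure constants. This is not a consequence of the well-known difficulty of listing nilpotent Lie algebras, since isomorphism of Lie algebras is a semialgebraic relation, and is decidable for integer structure constants. The number $N$ given by our proof is very large. We have not computed it, and our results do not exclude classifications in small dimensions.

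In the positive direction, we show that nilpotent subalgebras are the only source of non-rigidity.

\begin{theorem}\label{Main3}
Let $\gfr$ be a Lie algebra with solvable radical $\rfr$, let $\hfr$ be a Cartan subalgebra of $\gfr$, and let $\zeta\in\QA(\gfr)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\zeta\in\Qq(\gfr)$.
\item $\zeta|_\hfr$ is linear.
\item $\zeta|_\rfr$ is linear.
\end{enumerate}
Consequently, the restriction maps $\cN(\gfr)\to\cN(\hfr)$ and $\cN(\gfr)\to\cN(\rfr)$ are injective, and $\gfr$ is rigid if $\hfr$ or $\rfr$ is rigid.
\end{theorem}

This answers (B) affirmatively. It also shows that every Lie algebra with an abelian Cartan subalgebra is rigid. Examples are the Euclidean motion algebras $\R^n\rtimes\mathfrak o(n)$ and all parabolic subalgebras of semisimple Lie algebras.

\subsection{Organization of the paper}
Theorem \ref{Main3} is proved in Section \ref{SecCartan}, which relies on the semisimple case from \cite{BH}. Section \ref{SecNil} contains the main construction. We show there that the solution space of \textit{any} semialgebraic system of linear functional equations on a cube is of the form $\cN(\gfr)$ with $\gfr$ two-step nilpotent. In Section \ref{SecUniv} we build a one-parameter system which simulates Cauchy's equation on an arbitrary set of dyadic triples. The solution spaces of these restricted Cauchy equations are studied in the appendix, and Section \ref{SecProofs} puts the pieces together.

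Several of the tools are classical. Encoding arbitrary semialgebraic sets in a geometric problem is the theme of Mn\"ev's universality theorem \cite{Mn}. The simulation of machines by piecewise defined maps follows Moore \cite{Mo} and Koiran, Cosnard and Garzon \cite{KCG}. Reduction from well-founded trees is the usual way of proving that a set is not Borel. Precedents are the theorems of Kaufman and Solovay on sets of uniqueness (see \cite{KL}) and of Foreman, Rudolph and Weiss \cite{FRW} on conjugacy of ergodic transformations.

\section{Reduction to Cartan subalgebras}\label{SecCartan}

We will use the following facts.
\begin{enumerate}[(F1)]
\item The spaces $\QA$ and $\Qq$ are stable under pullback by homomorphisms of Lie algebras, since these integrate to the $1$-connected groups.
\item Semisimple Lie algebras are rigid \cite[Thm.~1.1]{BH}.
\item If $\bfr$ is solvable and $\hfr$ is a Cartan subalgebra of $\bfr$, then $\hfr$ is the generalized kernel of $\ad H$ for some $H\in\hfr$, and the Ad-conjugates of $\hfr$ have dense union in $\bfr$. Indeed, regular elements are dense, the generalized kernel of a regular element is a Cartan subalgebra, and all Cartan subalgebras of $\bfr$ are conjugate \cite[Ch.~VII, \S\S2--3]{Bou}.
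\item If $\zeta\in\QA(\gfr)$ is linear on an ideal $\mathfrak a$, then it vanishes on $[\gfr,\mathfrak a]$. This follows by differentiating $\zeta(e^{t\ad X}Y)=\zeta(Y)$.
\end{enumerate}

\subsection{The solvable case}

\begin{proposition}\label{Solv}
Let $\bfr$ be solvable with Cartan subalgebra $\hfr$, and let $\zeta\in\QA(\bfr)$. If $\zeta|_\hfr$ is linear, then $\zeta\in\Hom(\bfr,\R)$.
\end{proposition}

\begin{proof}
Choose $H$ as in (F3), and let $\bfr=\hfr\oplus\mfr$ be the Fitting decomposition of $\ad H$. We write $X=X_\hfr+X_\mfr$ accordingly. The operator $\ad H$ is invertible on $\mfr$, so $\mfr$ lies in the nilpotent ideal $\nfr=[\bfr,\bfr]$. Let $\nfr=\nfr_1\supset\dots\supset\nfr_{c+1}=0$ be the lower central series of $\nfr$. Its terms are ideals of $\bfr$, so they are preserved by the projections onto $\hfr$ and $\mfr$. Define a polynomial map $\Gamma:\nfr\to\nfr$ by
\[
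\Gamma(X)=e^{\ad Y}(H+X)-H,\qquad Y=(\ad H|_\mfr)^{-1}X_\mfr .
\]
If $X_\mfr\in\nfr_k$, then $Y\in\nfr_k$ and $\Gamma(X)\equiv X+[Y,H]=X_\hfr$ modulo $\nfr_{k+1}$. Hence $\Gamma(X)_\mfr\in\nfr_{k+1}$, and the iterate $\Gamma^c$ maps $\nfr$ into $\hfr$. By invariance,
\[
\zeta(H+X)=\zeta(H+\Gamma^c(X))\qquad(X\in\nfr).
\]
Since $\zeta|_\hfr$ is linear, this is a polynomial in $X$. It grows at most linearly, because $\zeta$ is continuous and homogeneous, so it has degree $\leq1$. Therefore $\zeta(X)=\lim_{t\to\infty}\zeta(H+tX)/t$ is linear in $X\in\nfr$.

By (F4), applied in $\bfr$ and in $\hfr$, the function $\zeta$ vanishes on $[\bfr,\nfr]$ and on $[\hfr,\hfr]$. As $\nfr=[\hfr,\hfr]+[\bfr,\mfr]$, it vanishes on $\nfr$. Since $\bfr=\hfr+\nfr$, the functional $\zeta|_\hfr$ therefore extends to some $\chi\in\Hom(\bfr,\R)$. Now $\zeta-\chi$ vanishes on all conjugates of $\hfr$, and so it is zero by (F3).
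\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{Main3}]
(i) $\Rightarrow$ (ii): By (F1) we have $\zeta|_\hfr\in\Qq(\hfr)=\Hom(\hfr,\R)$.

(ii) $\Rightarrow$ (iii): The subalgebra $\hfr+\rfr$ is solvable and has $\hfr$ as a Cartan subalgebra. By Proposition \ref{Solv}, $\zeta$ is linear on it.

(iii) $\Rightarrow$ (i): Let $\gfr=\rfr\rtimes\sfr$ be a Levi decomposition. By (F4), the functional equal to $\zeta$ on $\rfr$ and to $0$ on $\sfr$ is a homomorphism. By (F1) and (F2), the pullback of $\zeta|_\sfr$ under $\gfr\to\sfr$ lies in $\Qq(\gfr)$. Subtracting both, we may assume that $\zeta$ vanishes on $\rfr$ and on $\sfr$. We claim that then $\zeta=0$.

Let $S\in\sfr$ be a semisimple element. Then $\ad S$ is semisimple on the solvable algebra $\bfr=\R S+\rfr$. Let $\mathfrak c$ be the centralizer of $S$ in $\bfr$. Each element of $\mathfrak c$ is the sum of a multiple of $S$ and an element of $\rfr$ commuting with $S$, so $\zeta|_{\mathfrak c}=0$. Let $\hfr'$ be a Cartan subalgebra of $\mathfrak c$. It contains the central element $S$. If $Y\in\bfr$ normalizes $\hfr'$, then $(\ad S)^2Y=0$, whence $Y\in\mathfrak c$ and thus $Y\in\hfr'$. So $\hfr'$ is a Cartan subalgebra of $\bfr$, and (F3) gives $\zeta|_\bfr=0$. Semisimple elements are dense in $\sfr$, and the claim follows.

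The last statement of the theorem holds because $\Qq(\hfr)$ and $\Qq(\rfr)$ consist of linear functionals.
\end{proof}

\section{Two-step nilpotent algebras}\label{SecNil}

\subsection{Lie quasi-states and commuting planes}
A function $h$ on a real vector space $A$ is \textbf{homogeneous} if $h(ta)=th(a)$ for all $t\in\R$ and $a\in A$. We write
\[
\partial h(a,b)=h(a+b)-h(a)-h(b).
\]
Given $\cL\subset A\times A$, let $\cH(A,\cL)$ be the Banach space of continuous homogeneous functions on $A$ which are linear on ${\rm span}(a,b)$ for every $(a,b)\in\cL$.

An alternating bilinear map $\omega:V\times V\to Z$ defines a Lie algebra $\gfr_\omega=V\oplus Z$ with bracket $[(v,z),(v',z')]=(0,\omega(v,v'))$. We abbreviate $\cH(\omega)=\cH(V,\{\omega=0\})$.

\begin{lemma}\label{TwoStep}
For $\gfr=\gfr_\omega$ we have $\cN(\gfr)\cong\cQ(\gfr)/\gfr^*\cong\cH(\omega)/V^*$.
\end{lemma}

\begin{proof}
Since $Z$ is central, $\cQ(\gfr)$ consists of the functions $\zeta(v,z)=h(v)+\lambda(z)$ with $h\in\cH(\omega)$ and $\lambda\in Z^*$. This gives the second isomorphism. The element $\exp(v',z')$ acts by $(v,z)\mapsto(v,z+\omega(v',v))$, so $\zeta$ is Ad-invariant if and only if $\lambda\circ\omega=0$. It lies in $\Qq(\gfr)=\Hom(\gfr,\R)$ if and only if in addition $h$ is linear.
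\end{proof}

\begin{example}\label{ComplexHeis}
Let $V=\C^2$, $Z=\C$ and $\omega=\det$, so that $\gfr_\omega$ is the complex Heisenberg algebra regarded over $\R$. The function $h(z_1,z_2)={\rm Re}(z_1)|z_1|^2/(|z_1|^2+|z_2|^2)$, with $h(0)=0$, is $\R$-linear on every complex line, but not on $V$. Hence $\gfr_\omega$ is not rigid. A surjection onto $\hfr_3$ would yield a non-zero real functional $\lambda$ on $Z$ such that $\lambda\circ\omega$ has rank $2$. But all these forms have rank $4$.
\end{example}

\subsection{Prescribing the commuting planes}
From now on, \textbf{semialgebraic} means semialgebraic over $\mathbb Q$, that is, defined by a finite Boolean combination of polynomial inequalities with integer coefficients. By the Tarski--Seidenberg theorem this class is closed under projections \cite{BCR}. A map is semialgebraic if its graph is, and a family $(\cL_\tau)_{\tau\in\R}$ of sets is semialgebraic if $\{(\tau,x)\mid x\in\cL_\tau\}$ is.

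Every semialgebraic set is a coordinate projection of the common zero set of finitely many integer polynomials of degree $\leq2$. Indeed, write it as a union of intersections of conditions $p=0$ and $p>0$, and replace $p>0$ by $y^2p=1$ with a new variable $y$. Express intersections by sums of squares and unions by products. Finally, lower the degree by introducing new variables for products of two variables.

\begin{proposition}\label{Planes}
Let $A=\R^n$ and let $(\cL_\tau)$ be a semialgebraic family of subsets of $A\times A$. Then there is an integral pencil of two-step nilpotent Lie algebras $\gfr_\tau=\gfr_{\omega_\tau}$ such that $\cN(\gfr_\tau)\cong\cH(A,\cL_\tau)/A^*$ for all $\tau\in\R$.
\end{proposition}

\begin{proof}
We identify bivectors with skew-symmetric matrices by $a\wedge b=ab^T-ba^T$. Choose integer polynomials $p_1,\dots,p_k$ of degree $\leq2$ in variables $(t,\beta,y)\in\R\times\Lambda^2A\times\R^l$ such that
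\begin{equation}\label{Quadrics}
\beta\in\{a\wedge b\mid(a,b)\in\cL_t\}\iff\exists y:\ p_1(t,\beta,y)=\dots=p_k(t,\beta,y)=0 .
\end{equation}
Add a homogenizing variable $x_0$, and write $x=(x_0,t,\beta,y)\in\R^e$. Let $q_1,\dots,q_k$ be the quadratic forms on $\R^e$ which agree with $p_1,\dots,p_k$ for $x_0=1$, and let $q_0=x_0t-\tau x_0^2$. On the space ${\rm Sym}_e$ of symmetric $e\times e$ matrices there are unique linear maps $\ell_0,\dots,\ell_k$ and $\Pi$ with
\[
\ell_j(xx^T)=q_j(x),\qquad\Pi(xx^T)=x_0\beta\in\Lambda^2A .
\]
Put $U=(\R^e)^4$ and define $\iota:{\rm Sym}_e\to\Lambda^2U$ by
\[
\iota(X)=\begin{pmatrix}0&X&0&0\\-X&0&0&0\\0&0&0&X\\0&0&-X&0\end{pmatrix}.
\]
Let $\rho:\Lambda^2U\to{\rm Sym}_e$ be the left inverse of $\iota$ which reads off the entries on and above the diagonal of the $(1,2)$-block.

Now let $V=A\oplus U\oplus U$ and $Z=\Lambda^2A\oplus\Lambda^2U\oplus\R^{k+1}$. For $v=(a,u_1,u_2)$ and $v'=(a',u_1',u_2')$ we set
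\[
W=u_1\wedge u_1'+u_2\wedge u_2',\qquad X=\rho(W),
\]
and
\[
\omega_\tau(v,v')=\big(a\wedge a'-\Pi(X),\;W-\iota(X),\;\ell_0(X),\dots,\ell_k(X)\big).
\]
This map is bilinear and alternating. Only $\ell_0$ depends on $\tau$, and the algebras $\gfr_{\omega_\tau}$ form an integral pencil.

\textsc{Claim 1:} If $\omega_\tau(v,v')=0$, then $a,a'$ are linearly dependent, or they span the same plane as some pair in $\cL_\tau$.

We have $4\rk X=\rk\iota(X)=\rk W\leq4$, so $X=\pm xx^T$ for some $x=(x_0,t,\beta,y)$. Then $a\wedge a'=\pm x_0\beta$, and $q_j(x)=0$ for $0\leq j\leq k$. If $x_0=0$, then $a\wedge a'=0$. Otherwise $t/x_0=\tau$, and \eqref{Quadrics} shows that $\beta/x_0=b\wedge b'$ for some $(b,b')\in\cL_\tau$. Thus $a\wedge a'=\pm x_0^2\,b\wedge b'$, which proves the claim.

\textsc{Claim 2:} Every $(a,a')\in\cL_\tau$ is the pair of $A$-components of a pair $(v,v')$ with $\omega_\tau(v,v')=0$.

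By \eqref{Quadrics} there is a common zero $x=(1,\tau,a\wedge a',y)$ of $q_0,\dots,q_k$. Take
\[
u_1=(x,0,0,0),\quad u_1'=(0,x,0,0),\quad u_2=(0,0,x,0),\quad u_2'=(0,0,0,x).
\]
Then $W=\iota(xx^T)$, and all components of $\omega_\tau(v,v')$ vanish.

\textsc{Claim 3:} Every $h\in\cH(\omega_\tau)$ has the form $h(a,u_1,u_2)=h_0(a)+h_1(u_1)+h_2(u_2)$ with $h_1$ and $h_2$ linear.

The three summands of $V$ commute with each other, so $h$ is the sum of its restrictions $h_0,h_1,h_2$ to them. For $u,u'\in U$ and $\varepsilon=\pm1$, the vectors $(0,u,\varepsilon u')$ and $(0,u',\varepsilon u)$ commute, since for them $W=u\wedge u'+u'\wedge u=0$. As $h_2$ is odd, we obtain
\[
\partial h_1(u,u')+\varepsilon\,\partial h_2(u',u)=0
\]
for both signs. Hence $\partial h_1=\partial h_2=0$. (This is a vector-valued form of the linearity of quasi-states on higher Heisenberg algebras, cf.\ \cite[Prop.~2.13]{EP}.)

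Let $h=h_0+h_1+h_2$ with $h_0$ continuous and homogeneous and $h_1,h_2$ linear. Then $h$ is linear on ${\rm span}(v,v')$ exactly if $h_0$ is linear on ${\rm span}(a,a')$. By Claims 1 and 2, $h\in\cH(\omega_\tau)$ if and only if $h_0\in\cH(A,\cL_\tau)$. Together with Claim 3 this gives
\[
\cH(\omega_\tau)=\cH(A,\cL_\tau)\oplus U^*\oplus U^*,
\]
and Lemma \ref{TwoStep} finishes the proof.
\end{proof}

\subsection{Prescribing functional equations}
Proposition \ref{Planes} imposes conditions along entire planes. We now convert these into conditions on finitely many values of a function.

\begin{definition}
A \textbf{system} on the cube $M=[0,1]^d$ is a subset $S\subset(\R\times M)^m$ for some $m$. Its \textbf{solution space} is the Banach space
\[
\Sol(S)=\Big\{F\in C(M)\;\Big|\;\sum_{i=1}^mc_iF(x_i)=0\ \text{ for all }(c_i,x_i)_{i=1}^m\in S\Big\}.
\]
\end{definition}

\begin{theorem}\label{Realization}
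For every semialgebraic family $(S_\tau)$ of systems on a cube there is an integral pencil of two-step nilpotent Lie algebras $\gfr_\tau=\gfr_{\omega_\tau}$ such that $\cN(\gfr_\tau)\cong\Sol(S_\tau)$ for all $\tau\in\R$.
\end{theorem}

\begin{proof}
Adding terms with coefficient $0$, we may assume that $m\geq2$. Let $\pi:\R^d\to M$ be the nearest point projection. Let $\widetilde S_\tau\subset(\R^{d+1})^m$ consist of the tuples
\begin{gather}
\big((1,x),\,-(1,\pi(x)),\,0,\dots,0\big),\qquad x\in\R^d,\label{TypeOne}\\
\big(c_1^3(1,x_1),\dots,c_m^3(1,x_m)\big),\qquad(c_i,x_i)_{i=1}^m\in S_\tau.\label{TypeTwo}
\end{gather}
Put $B=\R\times\R^{d+1}$ and $A=B^m$, and let $j_i:B\to A$ be the inclusion of the $i$-th factor. For $\lambda\in\R$ define a linear map $\Theta_\lambda:B\to A$ by
\[
\Theta_\lambda(t,v)=j_1(\lambda^3t,v)-\lambda^2j_2(t,v).
\]
Let $\cL_\tau\subset A\times A$ consist of the following pairs, where $b,b'\in B$ are arbitrary:
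\begin{enumerate}[(L1)]
\item $(j_i(b),a)$, where the $i$-th component of $a\in A$ is zero;
\item $(j_1(b)-j_i(b),\,j_1(b')-j_i(b'))$, where $2\leq i\leq m$;
\item $(\Theta_\lambda(b),\Theta_\lambda(b'))$, where $\lambda\in\R$;
\item $\big(\sum_ij_i(1,0),\,\sum_ij_i(0,v_i)\big)$, where $(v_1,\dots,v_m)\in\widetilde S_\tau$.
\end{enumerate}
This is a semialgebraic family. By Proposition \ref{Planes} it suffices to show that $\cH(A,\cL_\tau)/A^*\cong\Sol(S_\tau)$.

We use real cube roots, and write $t^{2/3}=(t^{1/3})^2$. For $F\in C(M)$ define a function $\varphi_F$ on $\R\times\R^d$ by
\[
\varphi_F(s,w)=s^{1/3}F(\pi(w/s))\quad(s\neq0),\qquad\varphi_F(0,w)=0 .
\]
It is continuous because $F$ is bounded, and $\varphi_F(\lambda^3v)=\lambda\varphi_F(v)$ for all $\lambda\in\R$. Hence
\begin{equation}\label{hF}
h_F\big((t_1,v_1),\dots,(t_m,v_m)\big)=\sum_{i=1}^mt_i^{2/3}\varphi_F(v_i)
\end{equation}
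is a continuous homogeneous function on $A$. Note that $\sum_i\varphi_F(v_i)$ vanishes on the tuples \eqref{TypeOne}, and equals $\sum_ic_iF(x_i)$ on the tuples \eqref{TypeTwo}.

\textsc{Claim 1:} If $F\in\Sol(S_\tau)$, then $h_F\in\cH(A,\cL_\tau)$.

Linearity on the planes (L1) is clear from \eqref{hF}, and $h_F$ vanishes on the planes (L2) and (L3). A point of a plane (L4) has the form $\sum_ij_i(t,sv_i)$, and there $h_F$ equals $t^{2/3}s^{1/3}\sum_i\varphi_F(v_i)=0$.

\textsc{Claim 2:} If $h_F$ is linear, then $F=0$.

The function $h_F$ vanishes on the subspaces $j_i(\R\times0)$ and $j_i(0\times\R^{d+1})$, which span $A$. So $h_F=0$ if it is linear, and then $F(x)=h_F(j_1(1,(1,x)))=0$.

\textsc{Claim 3:} Every $h\in\cH(A,\cL_\tau)$ differs by a linear functional from $h_F$ for some $F\in\Sol(S_\tau)$.

By (L1) we have $h(b_1,\dots,b_m)=\sum_ik_i(b_i)$ with $k_i=h\circ j_i$. By (L2) each $k_1-k_i$ is additive, hence linear. Subtracting a linear functional from $h$, we may assume that all $k_i$ are equal to one function $k$. By (L3) the function
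\begin{equation}\label{Scaling}
(t,v)\mapsto k(\lambda^3t,v)-\lambda^2k(t,v)
\end{equation}
is linear for each $\lambda$. Taking $\lambda=0$ shows that $k(0,v)$ is linear in $v$. Subtracting $tk(1,0)+k(0,v)$ from $k$, we may thus assume that $k$ vanishes on $\R\times0$ and on $0\times\R^{d+1}$. Then the linear function \eqref{Scaling} vanishes on these two subspaces, so it is zero. With $\varphi(v)=k(1,v)$ we conclude that
\[
k(t,v)=t^{2/3}\varphi(v),\qquad\varphi(\lambda^3v)=\lambda\varphi(v),
\]
where the second identity follows from the first and the homogeneity of $k$.

Now $h$ vanishes on both vectors of each pair (L4), and hence on their sum. This means that $\sum_i\varphi(v_i)=0$ for all $(v_1,\dots,v_m)\in\widetilde S_\tau$. Let $F(x)=\varphi(1,x)$ for $x\in M$. The tuples \eqref{TypeOne} give $\varphi(1,x)=F(\pi(x))$ for all $x\in\R^d$. Thus $\varphi=\varphi_F$ on $\{s\neq0\}$, and everywhere by continuity, so that $h=h_F$. The tuples \eqref{TypeTwo} give $F\in\Sol(S_\tau)$.

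By the three claims, $F\mapsto h_F+A^*$ is a bounded linear bijection from $\Sol(S_\tau)$ onto $\cH(A,\cL_\tau)/A^*$. It is an isomorphism by the open mapping theorem.
\end{proof}

\section{A universal system of functional equations}\label{SecUniv}

\subsection{Restricted Cauchy equations}
Let $\D$ be the set of dyadic rationals in $[0,1)$. For $R\subset[0,1]^3$ we put
\[
\cC(R)=\{f\in C[0,1]\mid f(y_1)=f(y_2)+f(y_3)\text{ for all }(y_1,y_2,y_3)\in R\}.
\]
An arbitrary set $R\subset\D^3$ contains an infinite amount of information, and our goal is to store it in the single parameter of a semialgebraic family. We equip the power set of a countable set with the product topology. Throughout this section we fix a sequence $(R_n)_{n\geq1}$ of subsets of $\D^3$ such that $\{(n,y)\mid y\in R_n\}$ is recursively enumerable.

\begin{theorem}\label{Universal}
There exist a semialgebraic family $(S_\tau)$ of systems on a cube and a continuous map $R\mapsto\tau(R)$ from the power set of $\D^3$ to $[0,1)$ such that
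\[
\Sol(S_{\tau(R)})\cong\cC(R)\quad(R\subset\D^3),\qquad\Sol(S_n)\cong\cC(R_n)\quad(n\geq1).
\]
\end{theorem}

\subsection{Enumerating triples along an orbit}

\begin{lemma}\label{Dynamics}
There exist a cube $\Omega=[0,1]^r$ with $r\geq3$, continuous semialgebraic maps $\Phi:\Omega\to\Omega$ and $\theta:\Omega\to[0,1]$, a semialgebraic map $\R\to\Omega$, $\tau\mapsto\xi_\tau$, and a continuous map $R\mapsto\tau(R)\in[0,1)$ on the power set of $\D^3$ with the following property. If ${\rm pr}$ denotes the projection to the first three coordinates and
\[
O_\tau=\{{\rm pr}(\Phi^i(\xi_\tau))\mid i\geq0,\ \theta(\Phi^i(\xi_\tau))\neq0\},
\]
then $O_{\tau(R)}=R$ for all $R\subset\D^3$ and $O_n=R_n$ for all $n\geq1$.
\end{lemma}

\begin{proof}
\textsc{Step 1: Words.} Let $\Sigma$ be the alphabet consisting of the eight elements $b\in\{0,1\}^3$ and two further letters $\mathsf t$ (test) and $\mathsf w$ (wait). The letters act on $Y=[0,1]^3$ by
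\[
\alpha_b(y)=(y+b)/2,\qquad\alpha_{\mathsf t}(y)=0,\qquad\alpha_{\mathsf w}(y)=y .
\]
Given an infinite word $w=a_0a_1\dots$, put $y^0=0$ and $y^{i+1}=\alpha_{a_i}(y^i)$, and let $R(w)=\{y^i\mid a_i=\mathsf t\}$. Write $y\in\D^3$ as $y=\sum_{i=1}^lb_i2^{-i}$ with $b_i\in\{0,1\}^3$ and $l$ minimal, and put $w(y)=b_l\cdots b_1\mathsf t$. This word moves $0$ to $y$, tests there, and returns to $0$.

Fix an enumeration of $\D^3$. Given $R\subset\D^3$, run through this enumeration, writing $w(y)$ if $y\in R$ and $\mathsf w$ otherwise. The resulting word $w_R$ depends continuously on $R$, and $R(w_R)=R$.

\textsc{Step 2: A machine.} A register machine has finitely many registers holding non-negative integers, and finitely many instructions numbered $1,\dots,J$. We allow instructions of three types:
\begin{enumerate}[(a)]
\item increase register $i$ by one and go to instruction $j'$;
\item if register $i$ is zero go to $j'$, otherwise decrease it by one and go to $j''$;
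\item print the letter $a\in\Sigma$ and go to $j'$.
\end{enumerate}
Register machines compute all partial recursive functions \cite{Mi}. We can therefore fix a machine, with $k\geq1$ registers say, with the following behaviour. Started at instruction $1$ with register contents $(n-1,0,\dots,0)$, it runs forever, prints the words $w(y)$ for $y\in R_n$ one after the other, and prints nothing else.

\textsc{Step 3: Itineraries.} Let $P=[0,1]^{1+k}$, with coordinates $(c,u_1,\dots,u_k)$. We define finitely many pairwise disjoint closed boxes $P_\nu\subset P$ with rational vertices. Each comes with a label $a_\nu\in\Sigma$ and a continuous semialgebraic map $\Psi_\nu:P_\nu\to P$. Coordinates which are not mentioned are unrestricted and are left unchanged. If the forward orbit of a point under these maps stays in the union of the boxes, we call the sequence of labels it meets its itinerary.

First, number the letters of $\Sigma$ by $l=0,\dots,9$. To the letter with number $l$ we attach the box $\{c=0,\ 2l\leq20u_1\leq2l+1\}$, labelled by this letter, with the map $u_1\mapsto20u_1-2l$. For a word $w$ whose letters have numbers $l_0,l_1,\dots$ put
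\[
\sigma(w)=\sum_{i\geq0}2l_i\,20^{-i-1}\in[0,18/19].
\]
The point $(0,\sigma(w),0,\dots,0)$ then has itinerary $w$.

Second, represent the machine at instruction $j$ with register contents $(n_1,\dots,n_k)$ by the point with $c=j/J$ and $u_i=1/(n_i+1)$. According to the type of instruction $j$ we use the following boxes:
\begin{enumerate}[(a)]
\item $\{c=j/J\}$, with label $\mathsf w$ and map $c\mapsto j'/J$, $u_i\mapsto u_i/(1+u_i)$;
\item $\{c=j/J,\ u_i=1\}$, with label $\mathsf w$ and map $c\mapsto j'/J$, together with $\{c=j/J,\ u_i\leq1/2\}$, with label $\mathsf w$ and map $c\mapsto j''/J$, $u_i\mapsto u_i/(1-u_i)$;
\item $\{c=j/J\}$, with label $a$ and map $c\mapsto j'/J$.
\end{enumerate}
These maps reproduce the steps of the machine. Hence the itinerary $w$ of $(1/J,1/n,1,\dots,1)$ consists of the output on input $n-1$, interspersed with letters $\mathsf w$, and $R(w)=R_n$.

\textsc{Step 4: The map $\Phi$.} Let $\pi_\nu:P\to P_\nu$ be the nearest point projection, and put $\chi_\nu(p)=\max\{0,1-L\,{\rm dist}(p,P_\nu)\}$. Here the integer $L$ is so large that the $\chi_\nu$ have disjoint supports. On $\Omega=Y\times P$ define
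\[
\Phi(y,p)=\sum_\nu\chi_\nu(p)\cdot\big(\alpha_{a_\nu}(y),\Psi_\nu(\pi_\nu(p))\big),\qquad\theta(y,p)=\sum_{\nu:\,a_\nu=\mathsf t}\chi_\nu(p).
\]
These maps are continuous and semialgebraic, and $\Phi(\Omega)\subset\Omega$. On $Y\times P_\nu$ we have $\Phi=(\alpha_{a_\nu},\Psi_\nu)$, and $\theta$ is $1$ or $0$ according to whether or not $a_\nu=\mathsf t$. Finally let $\xi_\tau=(0,p_\tau)$, where
\[
p_\tau=\begin{cases}(0,\max\{\tau,0\},0,\dots,0),&\tau<1,\\(1/J,1/\tau,1,\dots,1),&\tau\geq1.\end{cases}
\]
If $p_\tau$ has itinerary $w$, then $O_\tau=R(w)$. The lemma follows with $\tau(R)=\sigma(w_R)$.
\end{proof}

\subsection{A generating function}
It remains to impose an equation at each point of one orbit of $\Phi$, and nowhere else. We do this by collecting the equations into a power series.

\begin{proof}[Proof of Theorem \ref{Universal}]
We keep the notation of Lemma \ref{Dynamics}. For $f\in C[0,1]$ define $Df\in C(\Omega)$ by
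\[
Df(\xi)=\theta(\xi)\big(f(y_1)-f(y_2)-f(y_3)\big),\qquad(y_1,y_2,y_3)={\rm pr}(\xi).
\]
Let $M=\Omega\times[0,1]$. Given $F\in C(M)$, we abbreviate
\[
f(x)=F((x,0,\dots,0),0),\qquad G(\xi,z)=F(\xi,z)-F(\xi,0).
\]
Let $S_\tau$ be the system consisting of the following equations, for all $\xi\in\Omega$ and $z\in[0,1]$:
\begin{align}
F(\xi,0)&=f(y_1),\label{EqA}\\
G(\xi,z)&=\tfrac z2\big(Df(\xi)+G(\Phi(\xi),z)\big),\label{EqB}\\
G(\xi_\tau,z)&=0.\label{EqC}
\end{align}
Each of them is a linear relation between at most seven values of $F$, with coefficients and arguments depending semialgebraically on $(\tau,\xi,z)$. So $(S_\tau)$ is a semialgebraic family.

Since $G$ is bounded, iterating \eqref{EqB} shows that a solution of \eqref{EqA} and \eqref{EqB} is given by
\[
F(\xi,z)=f(y_1)+\sum_{i\geq0}(z/2)^{i+1}Df(\Phi^i(\xi)).
\]
Conversely, for every $f\in C[0,1]$ this series converges uniformly and defines a solution of \eqref{EqA} and \eqref{EqB}. Its restriction to the first coordinate axis is $f$, and $\|f\|_\infty\leq\|F\|_\infty\leq4\|f\|_\infty$. Equation \eqref{EqC} says that a power series in $z$ vanishes on $[0,1]$. It holds if and only if $Df(\Phi^i(\xi_\tau))=0$ for all $i\geq0$, that is, if and only if $f\in\cC(O_\tau)$. Thus $\Sol(S_\tau)\cong\cC(O_\tau)$, and Lemma \ref{Dynamics} completes the proof.
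\end{proof}

\section{Universality and undecidability}\label{SecProofs}

\subsection{The universal pencil}
A \textbf{tree} is a set of finite sequences of non-negative integers which is closed under taking initial segments. It is \textbf{well-founded} if it has no infinite branch. We need two classical results. The well-founded trees form a complete coanalytic subset of the space of trees \cite[Thm.~27.1]{Ke}. Moreover, by Kleene's normal form theorem, there is a uniformly recursive sequence $(T_n)_{n\geq1}$ of trees such that $\{n\mid T_n\text{ is well-founded}\}$ is $\Pi^1_1$-complete \cite[Ch.~16]{Ro}.

Proposition \ref{Trees} in the appendix attaches to each tree $T$ a set $R(T)\subset\D^3$, continuously and effectively, such that $\cC(R(T))=0$ if and only if $T$ is well-founded. We apply Theorem \ref{Universal} to the sequence $R_n=R(T_n)$, and then Theorem \ref{Realization} to the resulting family of systems. This yields an integral pencil $(\gfr_\tau)$ of two-step nilpotent Lie algebras, of some dimension $N$, with
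\begin{equation}\label{Pencil}
\cN(\gfr_{\tau(R)})\cong\cC(R)\quad(R\subset\D^3),\qquad\cN(\gfr_n)\cong\cC(R(T_n))\quad(n\geq1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Main1}]
By Proposition \ref{Banach}, every separable Banach space is isometric to $\cC(R)$ for some $R\subset\D^3$. Now apply \eqref{Pencil} and Lemma \ref{TwoStep}.
\end{proof}

\subsection{The complexity of rigidity}
We first establish the upper bounds.

\begin{lemma}\label{Upper}
For every $n$, the rigid Lie algebras form a coanalytic subset of $\mathscr L_n$. Moreover, the set $\{n\in\N\mid\gfr_n\text{ is rigid}\}$ is $\Pi^1_1$.
\end{lemma}

\begin{proof}
By Theorem \ref{Main3}, a bracket $\mu\in\mathscr L_n$ is non-rigid if and only if it has a continuous Ad-invariant quasi-state which is not linear on the radical. Consider pairs $(\mu,\zeta)$ in the Polish space $\mathscr L_n\times C(\R^n)$. Homogeneity and Ad-invariance of $\zeta$ are closed conditions. The radical is the orthogonal complement of the derived algebra under the Killing form, so membership of a vector $X$ in it is a closed condition on $(\mu,X)$. Projections of $F_\sigma$-sets along a $\sigma$-compact factor are $F_\sigma$. Hence the existence of a commuting pair $(X,Y)$ with $\partial\zeta(X,Y)\neq0$ is an $F_\sigma$-condition on $(\mu,\zeta)$, and so is the existence of a pair in the radical with $\partial\zeta(X,Y)\neq0$. The non-rigid brackets are therefore the projection of a Borel set.

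By Lemma \ref{TwoStep}, $\gfr_n$ is non-rigid if and only if it has a non-linear continuous quasi-state. Code continuous functions on the unit ball of $\R^N$ by sequences $(p_k)$ of rational polynomials with $|p_k-p_{k+1}|\leq2^{-k}$ on the ball. The limit is the restriction of a quasi-state if and only if, for all $k$,
\[
|p_k(sX+tY)-sp_k(X)-tp_k(Y)|\leq6\cdot2^{-k}
\]
whenever $X,Y$ are commuting vectors in the ball and $|s|+|t|\leq1$. It is linear if and only if the same holds for all $X,Y$ in the ball. For fixed $k$, each of these conditions is decidable from $n,p_k,p_{k+1}$ by Tarski's theorem. So non-rigidity of $\gfr_n$ is equivalent to the existence of a sequence with an arithmetical property, and is thus $\Sigma^1_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
The map $T\mapsto\tau(R(T))$ is continuous. By \eqref{Pencil}, the algebra $\gfr_{\tau(R(T))}$ is rigid if and only if $T$ is well-founded. Likewise, for $n\geq1$, the algebra $\gfr_n$ is rigid if and only if $T_n$ is well-founded. Together with Lemma \ref{Upper} this proves (i) and (ii). The last statement follows from (ii) and Lemma \ref{TwoStep}.
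\end{proof}

\begin{proof}[Proof of Corollary \ref{CorVariety}]
By \cite[Lemma 2.1]{BH}, the algebra $\gfr_\tau\oplus\R^{n-N}$ is rigid if and only if $\gfr_\tau$ is. It depends continuously on $\tau$, so the first statement follows from Theorem \ref{Main2}(i) and Lemma \ref{Upper}. For a fixed Lie algebra $\mathfrak q$, the set of $\tau$ for which $\gfr_\tau$ surjects onto $\mathfrak q$ is semialgebraic over $\R$, and hence Borel. A countable family as in the second statement would therefore make the set in Theorem \ref{Main2}(i) Borel.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Let $T$ consist of the empty sequence and all sequences whose first entry codes a derivation of a contradiction in ZFC. Applying the construction to the constant sequence $T_n=T$, we obtain a two-step nilpotent Lie algebra with integer structure constants which is rigid if and only if ZFC is consistent.
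\item Let $G_\tau$ be the $1$-connected group of $\gfr_\tau$. Its exponential map is a homeomorphism under which commuting pairs, and their sums and products, correspond. So $\cN(\gfr_\tau)$ is also the space of continuous class functions on $G_\tau$ which are additive on commuting pairs, modulo continuous homogeneous quasimorphisms. Thus Theorems \ref{Main1} and \ref{Main2} hold on the level of groups as well.
\end{enumerate}
\end{remark}

\appendix
\section{Solution spaces of restricted Cauchy equations}

This appendix supplies the two statements about the spaces $\cC(R)$ which were used in Section \ref{SecProofs}. The first one refines the classical proof of the Banach--Mazur theorem that every separable Banach space embeds into $C[0,1]$.

\begin{proposition}\label{Banach}
Every separable real Banach space $E$ is isometric to $\cC(R)$ for some $R\subset\D^3$.
\end{proposition}

\begin{proof}
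The closed unit ball $K$ of $E^*$ is convex, and it is compact and metrizable in the weak-$*$ topology. Map a Cantor set in $[0,1/2]$ containing $0$ and $1/2$ continuously onto $K$. Extend this map affinely over the gaps and constantly over $[1/2,1]$. We obtain a continuous surjection $q:[0,1]\to K$. Put
\[
\Gamma=\{(y_1,y_2,y_3)\in[0,1]^3\mid q(y_1)=q(y_2)+q(y_3)\}.
\]

\textsc{Claim 1:} The isometric embedding $E\to\cC(\Gamma)$, $e\mapsto\langle q(\cdot),e\rangle$, is onto.

Let $f\in\cC(\Gamma)$ and choose $z$ with $q(z)=0$. Since $(z,z,z)\in\Gamma$, we have $f(z)=0$. If $q(x)=q(y)$, then $(x,y,z)\in\Gamma$, and so $f(x)=f(y)$. As $q$ is a quotient map, $f=\tilde f\circ q$ with $\tilde f$ continuous on $K$. Moreover, $\tilde f(u+v)=\tilde f(u)+\tilde f(v)$ whenever $u,v,u+v\in K$. Consequently $\Lambda(u)=n\tilde f(u/n)$ does not depend on the choice of the positive integer $n\geq\|u\|$, and it defines an additive extension of $\tilde f$ to $E^*$. This extension is bounded on $K$, hence linear, and it is weak-$*$ continuous on $K$. By the Krein--\v Smulian theorem \cite[Sec.~V.12]{Co}, such a functional is the evaluation at an element of $E$.

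\textsc{Claim 2:} $\cC(\Gamma)$ is isometric to $\cC(R)$ for some $R\subset\D^3$.

Since $q$ is constant near $1$, there is a countable dense subset $\Gamma_0\subset\Gamma$ contained in $[0,1)^3$. By continuity, $\cC(\Gamma_0)=\cC(\Gamma)$. Let $\Delta$ be a countable dense subset of $(0,1)$ containing all non-zero coordinates of points of $\Gamma_0$. By Cantor's theorem on countable dense orders, there is an increasing homeomorphism $\kappa$ of $[0,1]$ with $\kappa(\Delta)=\D\setminus\{0\}$. Let $R\subset\D^3$ be the image of $\Gamma_0$ under $\kappa\times\kappa\times\kappa$. Then $f\mapsto f\circ\kappa$ is an isometry from $\cC(R)$ onto $\cC(\Gamma_0)$.
\end{proof}

The second statement adapts the standard proof of Hurewicz's theorem that the uncountable compact sets form a complete analytic set (see \cite[Sec.~27]{Ke}).

\begin{proposition}\label{Trees}
There is a continuous map $T\mapsto R(T)$ from trees to subsets of $\D^3$ such that $R(T)$ is computable from $T$, uniformly in $T$, and such that $\cC(R(T))=0$ if and only if $T$ is well-founded.
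\end{proposition}

\begin{proof}
Call a binary word $0^n1\varepsilon$, with $n\geq0$ and $\varepsilon\in\{0,1\}$, a block. No block is an initial segment of another, and a binary sequence with infinitely many ones is an infinite concatenation of blocks in exactly one way. We say that a word
\[
w=0^{n_1}1\varepsilon_1\cdots0^{n_k}1\varepsilon_k\qquad(k\geq1)
\]
is forbidden if $(n_1,\dots,n_k)\notin T$. Let $I_w\subset[0,1)$ be the half-open interval of those numbers whose binary expansion, chosen not to end in ones, begins with $w$. Put
\[
R(T)=\{(0,0,0)\}\cup\{(x,y,0)\mid x,y\in\D\cap I_w\text{ for some forbidden }w\}.
\]
The expansion of $x\in\D$ begins with only finitely many concatenations of blocks. So membership of a given triple in $R(T)$ is decided by finitely many computable queries to $T$, which gives continuity and computability. The space $\cC(R(T))$ consists of the continuous functions which vanish at $0$ and are constant on $I_w$ for every forbidden $w$.

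\textsc{Case 1:} $T$ is well-founded. The expansion of a non-dyadic number in $[0,1)$ is an infinite concatenation of blocks, so it begins with a forbidden word. Hence every $f\in\cC(R(T))$ takes only countably many values. Being continuous, it is constant, and so it is zero.

\textsc{Case 2:} $T$ has an infinite branch $(n_1,n_2,\dots)$. Let $\mu$ be the distribution of the number with binary expansion $0.0^{n_1}1\varepsilon_10^{n_2}1\varepsilon_2\dots$, where the $\varepsilon_i$ are independent fair bits. This measure has no atoms, so the number is almost surely non-dyadic. Its expansion does not begin with a forbidden word, and thus $\mu(I_w)=0$ for every forbidden $w$. Therefore $f(x)=\mu([0,x])$ is a non-zero element of $\cC(R(T))$.
\end{proof}

\end{document}
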